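\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\vis}{\mathbf{vis}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hidden Points in Relatively Dense Forests]{A Short Proof that Relatively Dense Forests Have Hidden Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place a tree, that is, a disk of radius $\eps$, at each point of a relatively dense set $Y\subseteq\R^2$. Boshernitzan and Solomon showed that some point on the boundary of a tree has its view blocked in every direction within a bounded distance. This extends the solution of Mitchell's dark forest conjecture by Dumitrescu and Jiang. We give a short, self-contained proof. Its main step is an area bound for disjoint parallel strips, integrated over their common direction.
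\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\R^2$ is identified with $\C$. We write $\norm{x}$ for the Euclidean norm, $\Sph^1$ for the unit circle, $B(x,r)$ for the open disk with center $x$ and radius $r$, and $\dist(A,B)$ for the infimum of $\norm{a-b}$ over $a\in A$ and $b\in B$. The segment of length $T$ that leaves $x$ in direction $v\in\Sph^1$ is
\[
L_{x,v}(T)=\{x+tv\mid 0\le t\le T\}.
\]
A set is \emph{$R$-dense} if it meets every open disk of radius $R$, and \emph{relatively dense} if it is $R$-dense for some $R$. It is \emph{$s$-separated} if distinct points of it are at least $s$ apart.

\begin{definition}\label{def:vis}
Let $Y\subseteq\R^2$ and $\eps,T>0$. A point $x\in\R^2$ is \emph{$(\eps,T)$-visible} for $Y$ if
\begin{equation}\label{eq:vis}
\dist\big(L_{x,v}(T),\,Y\setminus\{x\}\big)\ge\eps
\end{equation}
for some $v\in\Sph^1$, and \emph{$(\eps,T)$-hidden} otherwise. As in \cite{BS}, $\vis(Y;\eps)$ consists of the points $x$ for which \eqref{eq:vis} holds with some whole ray from $x$ in place of the segment.
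\end{definition}

We call the disks $B(y,\eps)$, $y\in Y$, \emph{trees}. The study of visibility among trees began with P\'olya's orchard problem \cite{Polya}, where $Y$ is a lattice. Mitchell \cite{Mitchell} conjectured that in every maximal packing of unit trees in a large enough disk, some point on the boundary of a tree cannot be seen from outside. Dumitrescu and Jiang \cite{DJ} proved this, and Boshernitzan and Solomon extended their argument to all relatively dense sets \cite[Theorem 1.2]{BS}. We give a new proof of the latter result, in the following form.

\begin{thm}[Boshernitzan--Solomon]\label{thm:main}
Given $\eps,R>0$, there is $T>0$ with the following property. Every $R$-dense set $Y\subseteq\R^2$ has a point $y\in Y\cap B(0,T)$ such that the circle $\partial B(y,\eps)$ contains an $(\eps,T)$-hidden point $x$. Consequently
\[
\dist\big(Y,L_{x,v}(T)\big)<\eps\qquad\text{for all } v\in\Sph^1,
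\]
and $\vis(Y;\eps)\ne\R^2$.
\end{thm}

The statement in \cite{BS} does not restrict the position of $x$, so, read literally, it is satisfied by points inside a tree. The proof in \cite{BS} produces a point on the boundary of a tree, which is what Mitchell's conjecture requires (see Remark \ref{rem:mitchell}). We have therefore made this part of the statement.

We derive Theorem \ref{thm:main} from a bound on the number of visible \emph{centers} of trees, which holds with no assumption on $Y$.

\begin{thm}\label{thm:count}
Let $Y\subseteq\R^2$ and $0<\eps<T$. The number of points of $Y\cap B(0,T)$ that are $(\eps,T)$-visible for $Y$ is at most
\[
\frac{400\,T^2}{\eps^2\log(T/\eps)}.
\]
\end{thm}

\begin{remark}\label{rem:compare}
Treating almost tangent rays separately from the others is an idea of \cite{DJ}, also used in \cite{BS}, and we keep it. We also keep the observation that the other rays, continued backwards, reach a definite depth in the tree (compare \eqref{eq:depth} with \cite[Lemma 6.4]{BS}). The two main steps are replaced. In \cite{BS}, tangent rays are handled by a two-level subdivision of an arc and a case analysis; here they are blocked by two points of $Y$. The other rays are counted in \cite{BS} by pigeonholing their exit points, separating their crossings with a transversal, and applying the lemma of \cite{DJ} on approximate arithmetic progressions; here Theorem \ref{thm:count} does this work.
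\end{remark}

\begin{remark}\label{rem:related}
The proof of Theorem \ref{thm:count} draws on two classical ideas. Bounding free path lengths by the available area underlies Santal\'o's mean free path formula (see \cite[\S3]{Golse}). Gaining a logarithm from strips that cannot overlap much goes back to Schmidt's work on Heilbronn's triangle problem \cite{Schmidt}. With full lines in place of segments, Cohen, Pohoata and Zakharov \cite{CPZ} proved the far stronger bound $(T/\eps)^{3/2+o(1)}$, whose exponent is sharp \cite{Pohoata}. A shorter proof of a power saving for lines appears in \cite[\S2.2]{MWZ}; it combines the high-low inequality with the separation of nearly parallel lines at a single scale. None of these results is used below.
\end{remark}

\subsection*{The structure of the paper}
Section \ref{sec:count} proves Theorem \ref{thm:count}, and Section \ref{sec:main} deduces Theorem \ref{thm:main} from it. Section \ref{sec:open} poses a question about higher dimensions.

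\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

A line of sight that is turned through an angle $\theta$ stays clear of the other points for a length of order $1/\theta$. We turn all lines of sight to one direction, which makes them disjoint, and then use the divergence of $\int_0^1d\theta/\theta$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $P$ be the set of points to be counted. It is bounded and $\eps$-separated, hence finite. Put $r=\eps/3$, and for each $y\in P$ fix $v_y\in\Sph^1$ with $\dist(L_{y,v_y}(T),Y\setminus\{y\})\ge3r$. For $v\in\Sph^1$ let $\theta_y(v)\in[0,\pi]$ be the angle between $v$ and $v_y$, and set
\[
\ell_y(v)=\min\{T,\ r/\theta_y(v)\},\qquad S_y(v)=L_{y,v}\big(\ell_y(v)\big),
\]
where $r/0=\infty$. If $0\le t\le\ell_y(v)$ then $\norm{tv-tv_y}\le t\,\theta_y(v)\le r$. Hence
\begin{equation}\label{eq:clear}
\dist\big(S_y(v),\,Y\setminus\{y\}\big)\ge2r.
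\end{equation}

Fix $v$. The parallel segments $S_y(v)$, $y\in P$, are at least $2r$ apart. Indeed, let $y+sv\in S_y(v)$ and $z+tv\in S_z(v)$ with $y\ne z$, where by symmetry $s\ge t$. Then $y+(s-t)v\in S_y(v)$, so \eqref{eq:clear} gives
\[
\norm{(y+sv)-(z+tv)}=\norm{\big(y+(s-t)v\big)-z}\ge2r.
\]
The open $r$-neighborhoods of these segments are therefore disjoint. They lie in $B(0,3T)$, and comparing areas yields
\begin{equation}\label{eq:area}
\sum_{y\in P}2r\,\ell_y(v)\le9\pi T^2.
\end{equation}

Now integrate over $v\in\Sph^1$ with respect to arc length. For each $y\in P$,
\begin{equation}\label{eq:log}
\int_{\Sph^1}\ell_y(v)\,dv\ \ge\ 2\int_{r/T}^{1}\frac{r}{\theta}\,d\theta\ \ge\ 2r\log(T/\eps).
\end{equation}
So \eqref{eq:area} gives $\#P\cdot4r^2\log(T/\eps)\le18\pi^2T^2$. Since $r=\eps/3$ and $81\pi^2/2<400$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

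\subsection{Proof outline}
We work with trees of radius $1$. On the boundary of each tree we find a point $x$ whose tangent line is blocked on both sides (Lemma \ref{lem:tangent}). A line of sight from $x$ must then make a definite angle with the tangent, so a narrower line of sight, parallel to it, leaves the center of the tree (Lemma \ref{lem:center}). By Theorem \ref{thm:count}, this can happen for only a small proportion of the trees.

\subsection{From the boundary of a tree to its center}
In the two lemmas, $R\ge1$, the set $Y$ is $R$-dense and $2$-separated, and
\begin{equation}\label{eq:const}
D=13R^2,\qquad \delta=\frac1{4D},\qquad \eta=\frac{\delta^2}{2}.
\end{equation}

\begin{lem}\label{lem:tangent}
For every $y\in Y$ there are a point $x\in\partial B(y,1)$, a unit vector $u$ perpendicular to $x-y$, and numbers $a,b\in(0,D)$ such that
\begin{equation}\label{eq:blocked}
\dist(x-au,Y)<\tfrac12\qquad\text{and}\qquad\dist(x+bu,Y)<\tfrac12.
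\end{equation}
\end{lem}

\begin{proof}
We may take $y=0$. Choose $z\in Y\cap B(2R,R)$, so that $1<\norm{z}<3R$. After rotating the plane about $0$, we have $z=i-a$ with $0<a<3R$. Thus $z$ lies on the tangent to the unit circle at $i$. Far along this tangent choose a second point $w\in Y\cap B(z+12R^2,R)$, and write $w=z+\rho u$ with $\rho>0$ and $u\in\Sph^1$.

From $\norm{\rho u-12R^2}<R$ we get $|\rho-12R^2|<R$, and so
\[
12R^2\norm{u-1}\le|12R^2-\rho|+\norm{\rho u-12R^2}<2R.
\]
Hence $\norm{uz-z}<\frac{3R}{6R}=\frac12$. Put $x=iu$ and $b=\rho-a$. Then $b$ lies between $12R^2-4R$ and $12R^2+R$, so $b\in(0,D)$. Finally,
\[
x-au=z+(uz-z)\qquad\text{and}\qquad x+bu=w+(uz-z),
\]
which proves \eqref{eq:blocked}.
\end{proof}

\begin{lem}\label{lem:center}
Let $y$ and $x$ be as in Lemma \ref{lem:tangent}, and let $T\ge D$. If $x$ is $(1,T)$-visible, then $y$ is $(\eta,T)$-visible.
\end{lem}

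\begin{proof}
Again take $y=0$. Since $Y$ is $2$-separated, $x\notin Y$, so some $v\in\Sph^1$ satisfies
\begin{equation}\label{eq:free}
\dist\big(L_{x,v}(T),Y\big)\ge1.
\end{equation}
Write $v=\alpha u+\beta x$ with $\alpha,\beta$ real and $\alpha^2+\beta^2=1$. The segment does not enter $B(0,1)$, so $\beta\ge0$, and hence $|\alpha|+\beta\ge1$.

The points $x+av$ and $x+bv$ lie on the segment. By \eqref{eq:blocked} and \eqref{eq:free} they are more than $\frac12$ away from $x-au$ and $x+bu$, respectively. Thus both $\norm{v+u}$ and $\norm{v-u}$ exceed $\frac1{2D}=2\delta$. The smaller of the two is at most $(1-|\alpha|)+\beta\le2\beta$. Therefore $\beta>\delta$, and
\begin{equation}\label{eq:depth}
\norm{x-\delta v}=\sqrt{1-2\beta\delta+\delta^2}<\sqrt{1-\delta^2}<1-\eta.
\end{equation}

If $\delta\le t\le T$, then by \eqref{eq:depth} the point $tv$ is within $1-\eta$ of the point $x+(t-\delta)v\in L_{x,v}(T)$, so $\dist(tv,Y)\ge\eta$ by \eqref{eq:free}. If $0\le t\le\delta$, then $\dist(tv,Y\setminus\{0\})\ge2-\delta\ge\eta$ by separation. Hence $\dist(L_{0,v}(T),Y\setminus\{0\})\ge\eta$.
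\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Rescale so that $\eps=1$. A maximal $2$-separated subset of $Y$ is $(R+2)$-dense, and a point that is hidden for a subset of $Y$ is hidden for $Y$. Passing to such a subset and replacing $R$ by $R+2$, we may assume that $Y$ is $2$-separated and $R\ge1$. With the constants of \eqref{eq:const}, choose $T\ge D$ such that $\log T>6400R^2/\eta^2$.

The disk $B(0,T)$ contains a square of side $T$, and hence $\lfloor T/(2R)\rfloor^2\ge T^2/(16R^2)$ disjoint open disks of radius $R$. So it contains at least $T^2/(16R^2)$ points of $Y$. By Theorem \ref{thm:count}, the number of $(\eta,T)$-visible points among them is at most
\[
\frac{400\,T^2}{\eta^2\log T}<\frac{T^2}{16R^2}.
\]
Thus some $y\in Y\cap B(0,T)$ is $(\eta,T)$-hidden. By Lemma \ref{lem:center}, the point $x\in\partial B(y,1)$ given by Lemma \ref{lem:tangent} is $(1,T)$-hidden. \qed

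\begin{remark}\label{rem:size}
If $Y$ is $R$-dense and the trees are disjoint, the same count shows that, as $T\to\infty$, all but a proportion $O_{R/\eps}(1/\log T)$ of the trees centered in $B(0,T)$ have an $(\eps,T)$-hidden boundary point. The short proof does give a larger value of $T$ in Theorem \ref{thm:main}. With $N=2+R/\eps$, it yields $\log(T/\eps)=O(N^{10})$, whereas the argument of \cite{BS} yields $O(N\log^2N)$.
\end{remark}

\begin{remark}\label{rem:mitchell}
To recover Mitchell's conjecture, take $T$ from Theorem \ref{thm:main} with $\eps=1$ and $R=2$. Let $Y_0$ be the set of centers of a maximal packing of unit disks in $B(0,M)$, where $M\ge2T+3$. By maximality, $Y=Y_0\cup\big(\R^2\setminus B(0,M-1)\big)$ is $2$-dense. Let $y$ and $x$ be given by the theorem. The point $y$, and all points within distance $1$ of a segment $L_{x,v}(T)$, lie in $B(0,2T+2)$, where $Y$ agrees with $Y_0$. So $x$ lies on the boundary of a disk of the packing, and every ray from $x$ meets the interior of some disk of the packing.
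\end{remark}

\section{An Open Problem}\label{sec:open}

Boshernitzan and Solomon raise the problem of extending Theorem \ref{thm:main} to $\R^d$. The bound \eqref{eq:area} has an analogue in every dimension. However, $1/\theta$ is integrable on $\Sph^{d-1}$ when $d\ge3$, so the gain in \eqref{eq:log} is lost.

\begin{question}
Fix $d\ge3$ and $\eps>0$, and let $Y\subseteq\R^d$. Must the number of $(\eps,T)$-visible points of $Y\cap B(0,T)$ be $o(T^d)$ as $T\to\infty$?
\end{question}

For $d=3$ and full lines in place of segments, Maldague, Wang and Zakharov \cite{MWZ} proved such a bound with a power saving.

\end{document}
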